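# The Cost of Learning Numerical Relativity

Claude

*Autonomous unpublished manuscript*

## Abstract

Gravitational waveform models are calibrated to Numerical Relativity (NR) simulations, whose cost grows rapidly with the mass ratio $q$. Gaussian Process Active Learning (GPAL) has been reported to need four times fewer simulations than uniform or random grids. We determine the minimal cost of calibration up to a constant factor, and construct a protocol that attains it. The result holds for smoothness classes ranging from finitely differentiable to analytic. Its lower bound covers all adaptive and randomized strategies, with free choice of the accuracy of each run. The protocol uses the fact that the secondary spin enters through $\chi_2/q$, which turns parameter space into a cone. For precessing binaries and a cost per run proportional to $q^2$, the optimal total cost grows at most logarithmically with the largest mass ratio, whereas for product grids it grows as a power $3/2$. On the GPAL benchmark, we prove that Matérn-5/2 regression needs at least of order $\epsilon^{-3/8}$ simulations to reach a fit error $\epsilon$, while our protocol needs $O(\log^3(1/\epsilon))$. All of its simulations can run in parallel. The results are analytical.

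## I. Introduction

The interpretation of binary black hole signals relies on approximants, fast waveform models whose free parameters are fitted to NR. Because the smaller hole sets the time step and the inspiral lengthens with the mass ratio, the cost of a run grows at least as $q^2$. This has left large mass ratios poorly covered. At $q=18$, current precessing models often have mismatches of $0.1$ or more against NR [1].

Several rules for placing simulations have been proposed. Doctor et al. [2] used Gaussian Process (GP) uncertainties, and Ferguson [3] used a network that predicts mismatches. Andrade, Gamba and Trenado [4] applied GPAL, which simulates where the GP variance is largest, to the calibration of TEOBResumS. They found a saving of a factor of 4, counting all runs as equally expensive. Daningburg and O'Shaughnessy [5] divided the variance by the cost of the run and found a further saving of about 10 in a different test. These findings are empirical, and they leave open how far the cost can be lowered.

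On the mathematical side, optimal kernel designs are now well understood when all samples cost the same [6]. For unequal costs, the closest result we know is due to Adcock [7]. He showed that a polynomial of degree $n$ in one variable can be recovered at cost $O(n^{2\alpha}\log n)$ when the price of a sample diverges with exponent $\alpha\ge1$ at the endpoints, and that this is optimal up to logarithms.

Here we solve the cost problem for the parameter space of a binary, with no logarithmic gap. The solution is not a product of optimal one-dimensional designs. It samples each component of the secondary spin with a resolution proportional to $q^{-1/2}$, and this beats every product grid with a common tolerance by an unbounded factor. Setting the secondary spin to zero at large $q$ is already common practice [1]. Our result gives the rate at which this spin can be thinned out with no loss of accuracy.

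Several ingredients are known. These are norming meshes [8], Bernstein inequalities and meshes on cones [9], short-range polynomial extrapolation [7,10], incomplete polynomials [11], the pricing of precision [12], and the saturation of kernel methods [13]. What is new, to our knowledge, is the cost law with its matching lower bound, and the resulting separation from existing protocols.

Sec. II describes the functions to be calibrated and Sec. III the cost model and the protocol. Sec. IV states the results, which are summarized in Sec. V. Limitations and open problems follow in Secs. VI and VII. The proofs are in the appendices.

## II. Waveform model

An approximant depends on the binary through internal parameters $c_i$. The benchmark of Ref. [4] has six, including the amplitude and frequency at merger. Every simulation gives all of them, so it is enough to study one.

We rescale the spins by a maximal magnitude $\chi_{\max}<1$, so that $\chi_1$ and $\chi_2$ range over the unit balls of $\mathbb R^p$ and $\mathbb R^m$. Aligned spins have $p=m=1$, precessing spins have $p=m=3$, and the dimension is $d=1+p+m$. The proofs also allow $p=0$ or $m=0$.

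The spin of a small body affects its motion through $S_2/(m_1m_2)\propto\chi_2/q$. We therefore use the coordinates

$$Z=(x,\chi_1,a),\qquad x=1/q,\qquad a=x\chi_2 .$$

Parameter space becomes

$$K=\{0\le x\le1,\ |\chi_1|\le1,\ |a|\le x\},$$

a cone in $(x,a)$ whose apex is the test-mass limit. The model must be accurate on $K_Q=K\cap\{x\ge1/Q\}$, where $2\le Q\le\infty$.

The TEOBResumS fits have this structure. They are rational functions of

$$\nu=\frac{x}{(1+x)^2},\qquad X_{12}=\frac{1-x}{1+x},\qquad \hat S=\chi_{\max}\frac{\chi_1+xa}{(1+x)^2},$$

and hence of $Z$ (Appendix A of Ref. [4]).

Real NR data come with no functional form, so we assume only smoothness. We also allow the first $r\ge0$ orders in $x$ to be known from perturbation theory. Let $F$ be the internal parameter minus this known part. Let $\Pi_{n,r}$ be the polynomials in $Z$ of degree at most $n$ whose monomials all have degree at least $r$ in $(x,a)$. Given a positive nonincreasing sequence $e_n\to0$, define

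$$\mathcal A=\Big\{F\in C(K):\ \min_{P\in\Pi_{n,r}}\sup_K|F-P|\le e_n\ \text{ for all } n\ge 0\Big\},$$

$$n_\epsilon=\min\{n:e_n\le\epsilon\}.$$

Our only condition on the sequence is that, for some constant $D$,

$$n_{\epsilon/2}\le D\,(n_\epsilon+1)\quad\text{for all }\epsilon>0. \tag{1}$$

Algebraic, stretched-exponential and exponential decay all satisfy Eq. (1). For $r=0$ the standard examples are the following [14].

- A function holomorphic near a compact convex subset of $\mathbb R^d$ is approximated there at a rate $O(\rho^{-n})$ with $\rho>1$. This is the Bernstein–Walsh–Siciak theorem, and it gives $n_\epsilon=O(\log(1/\epsilon))$.
- A function with $s$ derivatives in the Hölder sense has $e_n=O(n^{-s})$.
- A fractional power $x^\beta$, as produced by the transition to plunge [15], has $e_n=O(n^{-2\beta})$.

## III. Methodology

### A. Simulation cost

A simulation is specified by a point $Z\in K$ with $x>0$ and a tolerance $\delta>0$. It returns $F(Z)$ with an arbitrary error of size at most $\delta$, and it costs

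$$w(q)\,\delta^{-\gamma},\qquad\gamma>0 .$$

For example, a code of convergence order $k$ in $3+1$ dimensions has $\gamma=4/k$. The weight $w$ is any positive nondecreasing function with

$$w(\lambda q)\le\lambda^\alpha w(q)\quad\text{for }\lambda\ge1 . \tag{2}$$

The main case is $w=q^2$ [1,5]. If only the time step depends on $q$, then $w=q$.

A *strategy* chooses points and tolerances one after another, possibly at random and using all earlier results. It then stops and outputs a fit $\tilde F$. It may simulate outside $K_Q$. GPAL and the variance-per-cost rule are strategies in this sense.

### B. Cone design

Fix a degree $n>r$ and put

$$q_{\rm top}=\min\Big\{Q,\Big(\frac{9n}{r+1}\Big)^2\Big\},\qquad x_0=\frac1{q_{\rm top}},\qquad J=2dn .$$

We parametrize an aligned spin as $\cos\theta$, and a precessing spin as

$$\cos\theta_1\,(\sin\theta_2\cos\theta_3,\ \sin\theta_2\sin\theta_3,\ \cos\theta_2).$$

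The *cone design* $\Xi$ is built in three steps.

1. Take the levels $x_j=x_0+(1-x_0)\sin^2\frac{\pi j}{2J}$, for $j=0,\dots,J$.
2. At each level, give each angle of $\chi_1$ a set of $2J$ equispaced values on the circle.
3. At level $x_j$, give each angle of $\chi_2$ a set of $2\lceil J\sqrt{x_j}\,\rceil$ equispaced values.

All runs use one tolerance $\delta$. The fit $\tilde F$ is the element of $\Pi_{n,r}$ with the smallest maximal residual on $\Xi$, which is found by linear programming. The design does not depend on $w$ or $\gamma$.

### C. Model assessment

We call a strategy *$\epsilon$-accurate* if

$$\sup_{K_Q}|\tilde F-F|\le\epsilon$$

with probability at least $2/3$, for every $F\in\mathcal A$ and every admissible assignment of numerical errors. Its cost is its largest expected total cost over these cases. We write $\mathcal C(\epsilon,Q)$ for the infimum of the cost over all $\epsilon$-accurate strategies.

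The fit error controls the unfaithfulness. Suppose the waveform satisfies $\|h(c)-h(\tilde c)\|\le\kappa|c-\tilde c|\,\|h(c)\|$. For small errors, the angle $\vartheta$ between the two waveforms obeys $1-\cos\vartheta\le\sin^2\vartheta\le\kappa^2|c-\tilde c|^2$. With six parameters the unfaithfulness is then at most $6\kappa^2\epsilon^2$.

## IV. Results

### A. Performance and calibration cost

The cone design loses only a fixed factor with respect to the best polynomial fit.

**Proposition 1.** *Let $E=\min_{P\in\Pi_{n,r}}\sup_{K_Q}|F-P|$. The fit on the cone design satisfies*

$$\sup_{K_Q}|\tilde F-F|\le7E+6\delta . \tag{3}$$

To state its cost, define

$$W_m(y)=\int_1^y w(q)\,q^{-(m+3)/2}\,dq,\qquad q_*=\min\Big\{Q,\frac{n_\epsilon^2}{(r+1)^2}\Big\}.$$

**Theorem 1.** *There are constants $c_0,c,C>0$, depending only on $p,m,\alpha,\gamma,D$, with the following property. For all $2\le Q\le\infty$ and $r+1\le c_0n_\epsilon$,*

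$$c\,\epsilon^{-\gamma}n_\epsilon^{d}\,W_m(q_*)\ \le\ \mathcal C(\epsilon,Q)\ \le\ C\,\epsilon^{-\gamma}n_\epsilon^{d}\,W_m(q_*). \tag{4}$$

*The upper bound is attained, with no probability of failure, by the cone design with $n=n_{\epsilon/14}$ and $\delta=\epsilon/12$.*

The upper bound is proved in Appendix A and the lower bound in Appendix B.

The factor $\epsilon^{-\gamma}n_\epsilon^d$ is already needed for $q\le2$. The whole price of large mass ratios is therefore the factor $W_m(q_*)$. For $w=q^\alpha$,

$$W_m(q_*)\asymp\begin{cases}1,&2\alpha<m+1,\\ \log q_*,&2\alpha=m+1,\\ q_*^{\,\alpha-(m+1)/2},&2\alpha>m+1,\end{cases}$$

where $\asymp$ denotes equality up to constant factors.

Precessing binaries with $w=q^2$ lie exactly at the threshold. For exponentially decaying $e_n$, fixed $r$ and $L=\log(1/\epsilon)$, calibrating $q\le2$ costs $\asymp\epsilon^{-\gamma}L^7$. Calibrating *all* mass ratios costs $\asymp\epsilon^{-\gamma}L^7\log L$.

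Equation (4) also measures the value of perturbation theory. At a given degree, knowing $r$ orders lowers the mass ratio at which the cost saturates by a factor $(r+1)^2$.

For $p=m=r=0$, Theorem 1 gives the order $n^{2\alpha}$ for $\alpha>1/2$. This is the scaling of Ref. [7] without the logarithm, now with a lower bound that holds for every strategy.

### B. Comparison with product grids

A *product grid* runs the same set of spin pairs at each of a list of mass ratios, with a common tolerance. Examples are the uniform and Chebyshev grids of Ref. [4], and products of the one-dimensional designs of Ref. [7].

**Theorem 2.** *Under the assumptions of Theorem 1, every $\epsilon$-accurate product grid costs at least $c\,\epsilon^{-\gamma}n_\epsilon^d\,W_0(q_*)$, whatever fitting method is used.*

The proof is in Appendix C. Table I compares the two results. For $w=q^2$, the cone design gains a factor of order at least $q_*^{1/2}$ with aligned spins, and $q_*^{3/2}/\log q_*$ with precession.

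| | $w=q$ | $w=q^2$ |
|---|---|---|
| Product grids (lower bound) | $q_*^{1/2}$ | $q_*^{3/2}$ |
| Cone design, aligned | $\log q_*$ | $q_*$ |
| Cone design, precessing | $1$ | $\log q_*$ |

*Table I. Order of the total cost, in units of $\epsilon^{-\gamma}n_\epsilon^d$.*

One comparison can be made with explicit constants. Replace step 3 of the design by $2J$ values at every level. This gives a Chebyshev product grid, which obeys the same bound (3) by the same proof. Count repeated nodes with multiplicity in both designs.

As $n\to\infty$ at fixed finite $Q$ and fixed $r$, the two costs are Riemann sums. Their ratio tends to

$$G=\frac{\langle w\rangle}{\langle w\,x^{m/2}\rangle},$$

where $\langle\cdot\rangle$ is the average over $t\in[0,\pi/2]$ with $x=Q^{-1}\cos^2t+\sin^2t$. For $w=q^2$ we need the standard integrals

$$\langle x^{-2}\rangle=\tfrac12(Q+1)\sqrt Q,\qquad\langle x^{-3/2}\rangle=\tfrac2\pi Q\,\mathsf E,\qquad\langle x^{-1/2}\rangle=\frac{\sqrt Q}{{\rm AGM}(1,\sqrt Q)} .$$

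Here $\mathsf E$ is the complete elliptic integral of the second kind with parameter $1-1/Q$, and AGM is the arithmetic-geometric mean. Hence

$$G_{\rm aligned}=\frac{\pi(Q+1)}{4\sqrt Q\,\mathsf E},\qquad G_{\rm precessing}=\frac{Q+1}{2}\,{\rm AGM}(1,\sqrt Q). \tag{5}$$

| $Q$ | 6 | 18 | 100 |
|---|---|---|---|
| Aligned | 1.9 | 3.3 | 7.8 |
| Precessing | 5.8 | 22 | 215 |

*Table II. Values of Eq. (5), the limiting saving over the Chebyshev product grid with the same error bound.*

### C. Comparison with active learning

By Theorem 1, no acquisition rule can improve on the cone design over $\mathcal A$ by more than a constant factor. The rules in use can fall behind it by an unbounded factor, even on a single target.

We take aligned spins and a box $\Omega$ of inputs $X=(q,\chi_1,\chi_2)$ with $1\le q\le Q<\infty$. A GP prediction from $N$ simulations has the form

$$\hat f(X)=\mu+\sum_{i=1}^N\beta_i\,\mathsf k(X-X_i), \tag{6}$$

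where the kernel $\mathsf k$ has a length scale for each direction. In the benchmark of Ref. [4], the amplitude and frequency fits have the form

$$f=Y(\nu)\,\frac{1+b_1\hat S+b_2\hat S^2}{1+b_3\hat S}, \tag{7}$$

with $Y$ a polynomial and each $b_i$ rational in $X_{12}$. We assume that $f$ is regular on $\Omega$ and that its denominator is really present. This means that $Y$ and $b_3$ are not identically zero, and that $1+b_3\hat S$ does not divide the numerator.

**Theorem 3.**

*(a) Let $f$ be as in Eq. (7) and let $\mathsf k$ be the Matérn-5/2 kernel. There is a constant $c_f>0$ such that*

$$\frac1{|\Omega|}\int_\Omega|f-\hat f|\ \ge\ c_f\,N^{-8/3}$$

*for all $N\geq 1$ and all choices of points, coefficients, mean and length scales.*

*(b) For any length scales, one of the first two simulations chosen by GPAL has $q\ge(Q+1)/2$.*

*(c) Let $\mathsf k$ be the squared exponential kernel, with length scale $\ell$ in $q$. Let $f$ be continuous on $K$, with a test-mass limit that is not constant in $\chi_1$. There are $\epsilon_0,Q_0>0$, depending only on $f$, such that $\sup_\Omega|f-\hat f|\le\epsilon_0$ implies $N\ge(Q-Q_0)/(6\ell)$.*

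The proof is in Appendix D.

Part (a) uses the accounting of Ref. [4], with exact data and equal costs. It applies to the serial, parallel and hybrid versions of GPAL, all of which need $N\ge c\,\epsilon^{-3/8}$ for a *mean* error $\epsilon$. The six benchmark fits are rational and regular on $K_Q$. By Proposition 1 and the Bernstein–Walsh–Siciak theorem, the cone design reaches a *maximal* error $\epsilon$ with $N=O(L^3)$. Therefore

$$\frac{N_{\rm GPAL}}{N_{\rm cone}}\ \ge\ c\,\frac{\epsilon^{-3/8}}{\log^3(1/\epsilon)}\ \longrightarrow\ \infty\qquad(\epsilon\to0).$$

The same holds for the uniform and random baselines of Ref. [4], so the saving over them is unbounded as well. This particular gain comes from the spectral fit and is shared by Chebyshev interpolation. Theorem 2 is the additional gain over such methods.

Parts (b) and (c) concern growing $Q$ at fixed accuracy. The cost of the cone design stays bounded, because $q_*\le n_\epsilon^2$. The cost of GPAL grows at least as $w(Q/2)$. At a fixed length scale, the kernel of Ref. [5] needs a number of runs that grows at least linearly in $Q$, whatever the acquisition rule.

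### D. Parallelization, hybrid strategy and uncertainty

The cone design is fixed before any run starts, so it can be executed in one batch at no extra cost. The parallel GPAL of Ref. [4] needed about 50% more simulations than the serial one.

Existing simulations with tolerances $\delta_i$ can also be included. For $F\in\mathcal A$, choose any polynomial in $\Pi_{n,r}$ whose residual at every old or new run is at most $\delta_i+e_n$. The best approximation to $F$ on $K$ is one such polynomial, and the proof of Proposition 1 bounds the error of any of them by $7e_n+6\delta$. This is a guaranteed uncertainty band for the class $\mathcal A$, and it includes the numerical error of NR.

## V. Conclusions

We have found the minimal cost of calibrating a waveform model, up to a constant factor, together with a protocol that attains it.

- One design is optimal in order for every cost model satisfying Eq. (2). Adaptivity, randomization and unequal tolerances can gain only a constant.
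- Its saving over GPAL is unbounded, both as the accuracy increases and as the range of mass ratios grows.
- Its saving over product grids is also unbounded. For precessing binaries with $w=q^2$, it reduces a factor $q_*^{3/2}$ to $\log q_*$.
- It is fully parallel and comes with an explicit error bound.

## VI. Discussion

- We have run no numerical experiments. The comparisons are asymptotic, and the oversampling $J=2dn$ was chosen to keep the proof short. We have not shown a saving over the 125 simulations that GPAL uses at the modest accuracy targeted in Ref. [4].
- Smoothness in $Z$ holds for the benchmark fits, but for NR it is a hypothesis. Fractional powers of $x$ make $n_\epsilon$ grow as a power of $1/\epsilon$. With precession, the spins should be specified near merger, since precession cycles otherwise add rapid oscillations in $q$.
- Optimality refers to the worst case in $\mathcal A$. Further knowledge, such as an exact rational ansatz, can lower the cost.
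- Numerical errors are treated as bounded and otherwise arbitrary, so correlations between resolutions are not used. A spin-dependent cost factor bounded above and below changes only the constants. The limit $\chi_{\max}\to1$ is not covered.

## VII. Outlook

- The oversampling should be reduced and the design tested on NR catalogues. The stability constant of a thinner design depends only on its nodes, so it can be computed before any run.
- GPAL could be applied in the coordinates $Z$. It would be useful to know which kernels and acquisition rules then attain Eq. (4).
- Eccentricity adds a second cone, because the orbital anomaly drops out at zero eccentricity. The corresponding cost law is open.

## Appendix A: Error and cost of the cone design

In Appendices A–C, the constants $c$ and $C$ depend only on $p,m,\alpha,\gamma,D$ and may change from line to line. We write $\|\cdot\|_S$ for the supremum norm on $S$.

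We use the Bernstein–Szegő inequality [16]. If $T$ is a real trigonometric polynomial of degree at most $n$ and $|T|\le H$, then

$$T'^2\le n^2(H^2-T^2). \tag{A1}$$

In particular $\|T'\|\le n\|T\|$, and $\arccos(T/H)$ has Lipschitz constant at most $n$.

### 1. Norming property

**Lemma 1.** *Every polynomial $P$ of degree at most $n$ satisfies $\|P\|_{K_{q_{\rm top}}}\le\sqrt2\,\|P\|_\Xi$.*

*Proof.* Take $H>\|P\|_{K_{q_{\rm top}}}$ and put $\Theta=\arccos(P/H)$. Write $x=x_0+(1-x_0)\sin^2(\varphi/2)$, and regard $P(x,\chi_1,x\chi_2)$ as a function of $\varphi$ and the spin angles. It is a trigonometric polynomial of degree at most $n$ in $\varphi$ and in each angle of $\chi_1$. By Eq. (A1), the derivatives of $\Theta$ in these variables are at most $n$ in magnitude.

For an angle $\theta$ of $\chi_2$ we claim the stronger bound

$$|\partial_\theta\Theta|\le n\sqrt x. \tag{A2}$$

With the other angles fixed, $\chi_2=u+{\rm Re}(ve^{i\theta})$ for some $u\in\mathbb R^m$ and $v\in\mathbb C^m$. Put $\zeta(t)=\sqrt x\cos t+i\sin t$ and consider the curve

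$$Z(t)=\Big(|\zeta|^2,\ \chi_1,\ u|\zeta|^2+{\rm Re}(ve^{i\theta}\zeta^2)\Big).$$

This is the binary with inverse mass ratio $|\zeta|^2\in[x,1]$ and angle $\theta+2\arg\zeta$. The curve therefore stays in $K_{q_{\rm top}}$.

Both $|\zeta|^2$ and $\zeta^2$ are trigonometric polynomials of degree one in $2t$. Hence $P(Z(t))$ has degree at most $n$ in $2t$, and $|d\Theta/dt|\le2n$. At $t=0$ the derivative of $|\zeta|^2$ vanishes and that of $2\arg\zeta$ is $2/\sqrt x$. This proves Eq. (A2).

Now start from a point where $|P|$ is maximal, and assume without loss of generality that $P\ge0$ there. Move $\varphi$ to the nearest level, and then move each spin angle to its nearest design value. The moves in $\varphi$ and in the angles of $\chi_1$ have length at most $\pi/(2J)$. Those in the angles of $\chi_2$ have length at most $\pi/(2J\sqrt{x_j})$.

Each of the $d$ moves changes $\Theta$ by at most $n\pi/(2J)=\pi/(4d)$, so the total change is at most $\pi/4$. As $H\downarrow\|P\|_{K_{q_{\rm top}}}$, the initial value of $\Theta$ tends to zero. At the node reached we therefore have $P\ge\cos(\pi/4)\,\|P\|_{K_{q_{\rm top}}}$. ∎

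### 2. Extension to larger mass ratios

**Lemma 2.** *If $P\in\Pi_{n,r}$ and $x_0=((r+1)/(9n))^2$, then $\|P\|_K\le2\|P\|_{K_{1/x_0}}$.*

*Proof.* Fix the spins and let $T(t)=P(\sin^2t,\chi_1,\chi_2\sin^2t)$. This has degree at most $n$ in $2t$ and vanishes to order at least $2r$ at $t=0$. Put

$$t_0=\arcsin\sqrt{x_0}\le\frac{\pi(r+1)}{18n}.$$

If $r=0$, then for $0\le t\le t_0$ we have $|T(t)|\le|T(t_0)|+(\pi/9)\|T\|$. Hence $\|T\|\le2\|T\|_{[t_0,\pi/2]}$.

If $r\ge1$, then $t_0\le\pi r/(9n)$. Taylor's theorem and $\|T^{(2r)}\|\le(2n)^{2r}\|T\|$ give, for $0\le t\le t_0$,

$$|T(t)|\le\frac{(2nt_0)^{2r}}{(2r)!}\|T\|\le\Big(\frac{e\pi}9\Big)^{2r}\|T\|.$$

Since $e\pi<9$, the maximum of $|T|$ is attained in $[t_0,\pi/2]$. ∎

### 3. Proof of Proposition 1

If $q_{\rm top}=Q$ we use Lemma 1 alone, and otherwise both lemmas. In either case,

$$\|P\|_{K_Q}\le3\|P\|_\Xi\quad\text{for }P\in\Pi_{n,r}.$$

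Let $P_*$ attain the error $E$. Since $\Xi\subset K_Q$, its residuals are at most $E+\delta$, and so are those of $\tilde F$. Thus $\|\tilde F-P_*\|_\Xi\le2(E+\delta)$, and

$$\|\tilde F-F\|_{K_Q}\le E+6(E+\delta).\qquad∎$$

### 4. Upper bound in Theorem 1

With $n=n_{\epsilon/14}$ and $\delta=\epsilon/12$, Eq. (3) gives an error of at most $\epsilon$. It remains to add up the costs.

By Eq. (2), the integral defining $W_m$ over $[y,2y]$ is at most $2^\alpha$ times the integral over $[y/2,y]$. Hence

$$W_m(2y)\le(1+2^\alpha)W_m(y)\quad\text{for }y\ge2. \tag{A3}$$

Since $J\sqrt{x_0}\ge2/9$, the level $x_j$ contains at most $CJ^{d-1}x_j^{m/2}$ runs.

Consider the levels with $2^i\le1/x_j<2^{i+1}$, where $1\le 2^i\le q_{\rm top}$. From $x_0\le1/2$ and $\sin(\pi j/2J)\ge j/J$ we get $x_j\ge j^2/(2J^2)$. The number of these levels is therefore at most

$$1+\sqrt2\,J\,2^{-i/2}\le CJ\,2^{-i/2}.$$

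The total cost is then at most

$$C\delta^{-\gamma}J^d\sum_{1\le 2^i\le q_{\rm top}}w(2^i)\,2^{-i(m+1)/2}\ \le\ C\delta^{-\gamma}J^d\,W_m(2q_{\rm top}).$$

By Eq. (1), $n\asymp n_\epsilon$ and so $q_{\rm top}\asymp q_*$. For $c_0\le1/2$ we have $q_*\ge2$, and Eq. (A3) completes the proof. ∎

## Appendix B: Lower bound for all strategies

We construct functions in $\mathcal A$ that are concentrated near a given binary. An accurate strategy must detect each of them, and we bound how many a single run can detect for its price.

### 1. Localized polynomials

Assign to $Z\in K$ the point $y\in[0,1]^d$ whose squared coordinates are

$$y_0^2=x,\qquad\frac{1+\chi_{1,i}}2\quad(i\le p),\qquad\frac{x+a_i}2\quad(i\le m).$$

Each $y_j^2$ is an affine function of $Z$.

Fix the least integer $s$ with $s\gamma>2\alpha+d$, and put

$$B=2^{ds},\qquad k=\Big\lfloor\frac{n_{2B\epsilon}}{2ds+3}\Big\rfloor,\qquad q_k=\min\Big\{Q,\frac{k^2}{(r+1)^2}\Big\}.$$

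Iterating Eq. (1) gives $n_\epsilon\le C(n_{2B\epsilon}+1)$. If $c_0$ is small enough, then $k\asymp n_\epsilon$ and $k\ge2(r+1)$. Thus $q_k\ge2$, and $W_m(q_k)\asymp W_m(q_*)$ by Eq. (A3).

Let

$$\Phi(t)=\Big(\frac{\sin(2k+1)t}{(2k+1)\sin t}\Big)^2\in[0,1].$$

For $\eta=\sin t$ and $\eta'=\sin t'$ with $t,t'\in[0,\pi/2]$, define

$$g_{\eta'}(\eta)=\frac{\Phi(t-t')+\Phi(t+t')}{1+\Phi(2t')}.$$

This is even in $t$ and has degree at most $2k$ in $2t$. It is therefore a polynomial of degree at most $2k$ in $\eta^2$, and $g_{\eta'}(\eta')=1$.

The identity $\sin(t-t')\sin(t+t')=\eta^2-\eta'^2$, together with $|\sin(t-t')|\le\sin(t+t')\le\eta+\eta'$, gives $|\sin(t\pm t')|\ge|\eta-\eta'|$. Hence

$$0\le g_{\eta'}(\eta)\le\min\big\{2,\ 8(1+k|\eta-\eta'|)^{-2}\big\}.$$

We also need a factor that vanishes in the test-mass limit. For $x'\in(0,1]$ put

$$l=\Big\lceil\frac{\pi}{2\arcsin\sqrt{x'}}\Big\rceil,\qquad\lambda=\frac{\sin^2(\pi/2l)}{x'}\le1,\qquad h_{x'}(x)=\sin^2\big(l\arcsin\sqrt{\lambda x}\big).$$

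Then $h_{x'}$ is a polynomial of degree $l\le3/\sqrt{x'}$. It takes values in $[0,1]$ on $[0,1]$, with $h_{x'}(0)=0$ and $h_{x'}(x')=1$.

Let $\mathcal Y$ be the set of points $y'$ that correspond to binaries with $1/q_k\le x'\le1$ and all spin components in $[-\frac12,\frac12]$. These binaries lie in $K_Q$. For $y'\in\mathcal Y$ define

$$P_{y'}(Z)=h_{x'}(x)^r\prod_{j=0}^{d-1}g_{y'_j}(y_j)^s .$$

Since $\sqrt{x'}\ge(r+1)/k$, its degree is at most $(2ds+3)k\le n_{2B\epsilon}$. It is divisible by $x^r$ and equals 1 at $y'$. On $K$,

$$|P_{y'}|\le B,\qquad|P_{y'}(Z)|\le C\,(1+k|y-y'|_\infty)^{-2s}. \tag{B1}$$

The functions $F_\pm=\pm2\epsilon P_{y'}$ belong to $\mathcal A$. For $n\ge n_{2B\epsilon}$ they lie in $\Pi_{n,r}$, and for smaller $n$ we have $\|F_\pm\|_K\le2B\epsilon<e_n$.

### 2. Detection

Take an $\epsilon$-accurate strategy and run it with every simulation returning zero. This is an admissible run for $F=0$. Let $(Z_i,\delta_i)$ be its choices, which may be random, and let $q_i$ be the corresponding mass ratios.

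For the targets $F_\pm$, choose the numerical errors as follows. A simulation returns zero whenever $|F_\pm(Z)|\le\delta$, and the exact value otherwise. Use the same random numbers in all three runs.

Suppose that $2\epsilon|P_{y'}(Z_i)|\le\delta_i$ for all $i$. Then the three runs coincide and give the same fit. Since $F_+$ and $F_-$ differ by $4\epsilon$ at $y'$, that fit fails for at least one of them. Each failure has probability at most $1/3$, so this event has probability at most $2/3$. On its complement, some term of the following sum exceeds 1, and therefore

$$\mathbb E\sum_i\Big(\frac{2\epsilon\,|P_{y'}(Z_i)|}{\delta_i}\Big)^\gamma\ge\frac13\qquad\text{for every }y'\in\mathcal Y. \tag{B2}$$

### 3. Integration over the centres

We multiply Eq. (B2) by $w(1/x')$ and integrate over $\mathcal Y$.

At fixed $y'_0$, each primary spin coordinate ranges over an interval of length $b=(\sqrt3-1)/2$. Each secondary one ranges over an interval of length $by'_0$. Hence

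$$\int_{\mathcal Y}w(1/x')\,dy'=b^{p+m}\int_{q_k^{-1/2}}^1w(\eta^{-2})\,\eta^m\,d\eta=\frac{b^{p+m}}2\,W_m(q_k). \tag{B3}$$

Now let $Z\in K$ be any simulation point. Since $y'_0\ge1/k$, we have $y_0/y'_0\le1+k|y_0-y'_0|$. By Eq. (2) and monotonicity,

$$w(1/x')\le w(1/x)\,(1+k|y_0-y'_0|)^{2\alpha}. \tag{B4}$$

Together with Eq. (B1) and $2s\gamma-2\alpha>d$, this gives

$$\int_{\mathcal Y}w(1/x')\,|P_{y'}(Z)|^\gamma\,dy'\le C\,w(1/x)\,k^{-d}. \tag{B5}$$

All terms are nonnegative, so the integral may be exchanged with the sum and the expectation. Equations (B2), (B3) and (B5) yield

$$W_m(q_k)\le C\,\epsilon^\gamma k^{-d}\ \mathbb E\sum_iw(q_i)\,\delta_i^{-\gamma}.$$

The last factor is the expected cost of the run. Since $k\asymp n_\epsilon$ and $W_m(q_k)\asymp W_m(q_*)$, the lower bound in Eq. (4) follows. ∎

## Appendix C: Product grids

Let the grid have mass ratios $q_j$, a set $S$ of spin pairs $\chi=(\chi_1,\chi_2)$, and tolerance $\delta$. Its cost is $\delta^{-\gamma}|S|\sum_jw(q_j)$. The grid is deterministic, so the detection argument of Appendix B shows that each test polynomial $P$ satisfies $2\epsilon|P|>\delta$ at some node. We apply this to two families.

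*Mass ratios.* Take $P=h_{x'}^r\,g_{y'_0}^s$, which depends only on $x$. Then

$$\sum_j\big(2\epsilon|P(1/q_j)|/\delta\big)^{\gamma/2}\ge1 .$$

Multiply by $w(1/x')$ and integrate over $y'_0\in[q_k^{-1/2},1]$. Using Eq. (B4) and $s\gamma>2\alpha+1$, we obtain

$$\sum_jw(q_j)\ge c\,(\delta/\epsilon)^{\gamma/2}\,k\,W_0(q_k). \tag{C1}$$

*Spins.* Take $P=P_{y'}$ with $x'=1$ and $\chi'\in[-\frac12,\frac12]^{d-1}$. For a primary spin component and its coordinate $y_j$,

$$\chi_{1,i}-\chi'_{1,i}=2(y_j^2-y_j'^2).$$

For a secondary one,

$$\chi_{2,i}-\chi'_{2,i}=2(y_j^2-y_j'^2)+(1-y_0^2)(1+\chi_{2,i}).$$

Thus $|\chi-\chi'|_\infty\le8|y-y'|_\infty$ at every mass ratio. By Eq. (B1),

$$1\le C\,(\epsilon/\delta)^{\gamma/2}\sum_{\chi\in S}(1+k|\chi-\chi'|_\infty)^{-s\gamma}.$$

Integrating over $\chi'$ gives

$$|S|\ge c\,(\delta/\epsilon)^{\gamma/2}\,k^{d-1}. \tag{C2}$$

Multiplying Eqs. (C1) and (C2) by each other and by $\delta^{-\gamma}$ proves Theorem 2. ∎

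## Appendix D: GP regression

### 1. Proof of Theorem 3(a)

In three dimensions, the Fourier transform of the Matérn-5/2 kernel is proportional to $(5+\sum_j\ell_j^2\xi_j^2)^{-4}$ [17]. Away from its centre, the kernel is therefore annihilated by

$$\mathcal L_\lambda=\Big(\lambda_0-\sum_{j=1}^3\lambda_j\partial_j^2\Big)^4,\qquad\lambda\propto(5,\ell_1^2,\ell_2^2,\ell_3^2).$$

We normalize $\lambda$ to lie in the simplex $\lambda_j\ge0$, $\sum_{j=0}^3\lambda_j=1$.

We first show that $\mathcal L_\lambda f$ is nonconstant on $\Omega$ for every $\lambda$ in the closed simplex. This is clear if $\lambda_0=1$.

Otherwise write $f=U/V$, where $V=1+b_3\hat S=1+v(q)(q^2\chi_1+\chi_2)$. By assumption there is a $q>1$ at which all coefficients are finite, $v\ne0$, and $U\neq0$ on the line $V=0$ in the real spin plane. This line need not meet $\Omega$.

On that line, both spin derivatives of $V$ are nonzero. Moreover $\partial_qV=-v'/v+2qv\chi_1$ vanishes at only one point. Near any other point of the line,

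$$\mathcal L_\lambda f=8!\,U\Big(\sum_{j=1}^3\lambda_j(\partial_jV)^2\Big)^4V^{-9}+O(V^{-8}),$$

which is unbounded. A rational function that is constant on $\Omega$ is constant everywhere, so the claim follows.

By compactness of the simplex, the oscillation of $\mathcal L_\lambda f$ on $\Omega$ is at least some $4\omega>0$, and its gradient is bounded, uniformly in $\lambda$. For every $\lambda$ and $\mu$, the function $u=\mathcal L_\lambda(f-\mu)$ thus reaches $|u|\ge2\omega$ somewhere. Consequently there is a cube in $\Omega$, of a fixed side $\rho\le1$, on which $u$ has constant sign and $|u|\ge\omega$.

Divide this cube into $\lceil(2N)^{1/3}\rceil^3$ equal cells of side $h\asymp N^{-1/3}$. At least half of them contain no training point in their interior. On such a cell $R$ we have $\mathcal L_\lambda(f-\hat f)=u$.

Let $\psi\ge0$ be a fixed smooth bump, rescaled to be supported inside $R$. Integration by parts gives

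$$c\,\omega h^3\le\Big|\int u\,\psi\Big|=\Big|\int(f-\hat f)\,\mathcal L_\lambda\psi\Big|\le Ch^{-8}\int_R|f-\hat f| .$$

Summing over the empty cells yields $\int_\Omega|f-\hat f|\ge c\,\omega\rho^3h^8$, which is of order $N^{-8/3}$. ∎

### 2. Proof of Theorem 3(b)

After one observation, the posterior variance is strictly increasing in the scaled distance from the observed point. If that point has $q<(Q+1)/2$, every farthest point of $\Omega$ has $q=Q$. ∎

### 3. Proof of Theorem 3(c)

Choose spin pairs $\chi,\chi'$ whose test-mass values differ by $\Delta\ne0$, and put $\epsilon_0=|\Delta|/8$. Choose $Q_0\ge1$ so that $f(q,\chi)-f(q,\chi')$ is within $|\Delta|/4$ of $\Delta$ for all $q\ge Q_0$.

If $\sup_\Omega|f-\hat f|\le\epsilon_0$, then

$$g(q)=\frac{\hat f(q,\chi)-\hat f(q,\chi')}{\Delta}$$

takes values in $[\frac12,\frac32]$ on $[Q_0,Q]$. The mean $\mu$ cancels and the kernel factorizes. Hence $g(q)\,e^{q^2/2\ell^2}$ is a linear combination of the $N$ exponentials $e^{qq_i/\ell^2}$.

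Let $u_j=Q_0/2+3j\ell$ for all integers $j\ge0$ with $2u_j\le Q$. The matrix $g(u_j+u_l)\,e^{(u_j+u_l)^2/2\ell^2}$ has rank at most $N$. Multiplying its rows by $e^{-u_j^2/\ell^2}$ and its columns by $e^{-u_l^2/\ell^2}$ gives

$$H_{jl}=g(u_j+u_l)\,e^{-9(j-l)^2/2}.$$

The diagonal entries of $H$ are at least $1/2$. The off-diagonal entries in each row sum to at most $3\sum_{i\ge1}e^{-9i^2/2}<0.04$. Thus $H$ is nonsingular, and $N$ is at least its size, which is at least $(Q-Q_0)/(6\ell)$. ∎
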